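\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{sit}[Theorem]{}
\numberwithin{equation}{section}

\newcommand{\Proj}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Hyperbolicity of projected symmetric cubes]
{Hyperbolicity of projected symmetric cubes\\ in $\Proj^4$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q45, 14J70, 14H40, 14K12}
\keywords{Symmetric product, generic projection, simple abelian
variety, Kobayashi hyperbolicity}

\begin{abstract}
We give a short proof of the theorem of Ciliberto and Zaidenberg on
the hyperbolicity of generic projections of symmetric cubes of curves
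to $\Proj^4$. It rests on a computation with tangent vectors, and it
applies to every projective embedding of every smooth threefold in a
simple abelian variety of dimension at least $6$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, with
jacobian $J(C)$ and third symmetric product $C(3)$. Embed $C(3)$ in
$\Proj^m$ and project it to $\Proj^4$ from a generic centre. The image
is a singular hypersurface, and one may ask whether it is Kobayashi
hyperbolic. For a compact complex space this is equivalent to the
constancy of all holomorphic maps from $\C$ to it (\cite{Br},
\cite[\S 3.6]{Ko}). Ciliberto and Zaidenberg \cite{CZ}, extending the
work of Shiffman and Zaidenberg \cite{SZ} on symmetric squares, gave
the following answer.

\begin{Theorem}[Ciliberto--Zaidenberg]\label{cz}
Let $C(3)\subseteq\Proj^m$ be embedded with degree $d$. Its image
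under a generic projection to $\Proj^4$ is a hyperbolic hypersurface
of degree $d$ in each of the following cases.

\noindent $(i)$ The genus is at least $7$, the curve is neither
hyperelliptic nor trigonal, $J(C)$ is simple, and the embedding is
arbitrary.

\noindent $(ii)$ The curve is a general plane quintic, and the
embedding is the one in $\Proj^9$, of degree $125$, recalled in
\ref{chow}.
\end{Theorem}

As in \cite{CZ}, generality of the quintic includes the simplicity of
its jacobian. We deduce both cases from one stronger statement.

\begin{Theorem}\label{main}
Let $X$ be a smooth irreducible closed threefold in a simple complex
abelian variety $A$ of dimension $g\ge 6$. For any embedding
$X\subseteq\Proj^m$ of degree $d$, the image of $X$ under a generic
projection to $\Proj^4$ is a hyperbolic hypersurface of degree $d$.
\end{Theorem}

In particular, case $(i)$ holds for $g=6$ as well.

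The only earlier proof of Theorem \ref{cz} known to us is the original
one, which is surveyed in \cite[\S 2]{Za}. It treats the double
surface of the projection by a rigidity theorem for hyperelliptic and
bielliptic curves in abelian varieties. For the triple curve it
separates collinear from non-collinear triples, and uses foci of
families of lines, the classification of varieties with many lines,
and bounds for linear series. The quintic requires a further monodromy
argument.

We keep from \cite[\S\S 1, 3]{CZ} the idea of adding up, in the
abelian variety, the points of a fibre of the projection. The tools
just listed are replaced by the following observation. Suppose that
$\pi=(s_0:\dots:s_4)$ sends several points to $(1:0:0:0:0)$. If we
perturb $s_0$ alone, these points stay in one fibre, and the
differentials of $\pi$ at them are multiplied by scalars, which can be
chosen distinct. This is enough to prevent the sum from being constant
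along a curve.

In \S\ref{first} we reduce Theorem \ref{main} to showing that the sum
has finite fibres on the double surface and on the triple curve. These
two facts are proved in \S\ref{second} and \S\ref{third}. In
\S\ref{cubes} we derive Theorem \ref{cz}. Lemmas \ref{mather},
\ref{ran} and \ref{embedding} are known; we indicate their sources and
give complete proofs.

Apart from Brody's criterion and basic algebraic geometry, the proof
of Theorem \ref{main} uses only the Bloch--Ochiai theorem
\cite[\S 9]{Dem}, which is also needed in \cite{CZ}: \emph{the Zariski
closure of the image of a holomorphic map from $\C$ to an abelian
variety is a translate of an abelian subvariety.}

\section{First part of the proof: reduction to the addition map}
\label{first}

Until the end of \S\ref{third}, $X\subseteq A$ and $X\subseteq\Proj^m$
are as in Theorem \ref{main}. Subvarieties, and in particular curves,
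are reduced and locally closed, but need not be complete. By
translation, we regard tangent spaces to subvarieties of $A$ as
subspaces of $V:=T_0A$. We write $T_x$ for $T_xX$.

\begin{sit}\label{notation}
Let $G$ be the set of $5$-tuples $\pi=(s_0,\dots,s_4)$ of linear forms
on $\Proj^m$ with no common zero on $X$. It is a dense Zariski open
subset of a vector space. Each $\pi\in G$ defines a morphism
$\pi:X\to\Proj^4$, which is finite because $\pi^*\cO(1)=\cO_X(1)$ is
ample. A general $\pi\in G$ is a generic projection. We put
$$
M_k:=\{(\pi,x)\in G\times X^k : x_1,\dots,x_k \text{ are distinct},\
\pi(x_1)=\dots=\pi(x_k)\},
$$
and let $M_k(\pi)\subseteq X^k$ be the fibre over $\pi$. The addition
map is
$$
\sigma:X^k\to A,\qquad \sigma(x)=x_1+\dots+x_k .
$$
Its differential sends $(u_1,\dots,u_k)$ to $u_1+\dots+u_k\in V$.
\end{sit}

\begin{sit}\label{chart}
When working at a given point $(\pi,x)\in M_k$, we choose coordinates
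on $\Proj^4$ such that $\pi(x_i)=(1:0:0:0:0)$. Near the $x_i$, the map
$\pi$ is then given by $F:=(s_1/s_0,\dots,s_4/s_0)$, and $F(x_i)=0$.
Let $D_i:T_{x_i}\to\C^4$ be the differential of $F$ at $x_i$, and put
$$
\Theta(\pi,x):=\{(u_1,\dots,u_k)\in T_{x_1}\oplus\dots\oplus T_{x_k} :
D_1u_1=\dots=D_ku_k\}.
$$
This space does not depend on the coordinates. For a linear form $s$
on $\Proj^m$ we write
$$
\lambda_i:=(s/s_0)(x_i).
$$
The $x_i$ are distinct points of the affine space $\{s_0\ne0\}$, so
the $\lambda_i$ are distinct for general $s$.
\end{sit}

The next lemma is a special case of Mather's transversality theorem
\cite{Ma}. Its proof is an elementary version of an argument of
Beheshti and Eisenbud \cite[\S 3]{BE}.

\begin{Lemma}\label{mather}
There is a dense Zariski open set $G_0\subseteq G$ over which, for
$k=2,3,4$, the morphism $M_k\to G$ is smooth of relative dimension
$4-k$ (with possibly empty fibres), and $T_xM_k(\pi)=\Theta(\pi,x)$.
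\end{Lemma}

\begin{proof}
Let $N\subseteq M_k$ be the closed set of those $(\pi,x)$ for which
$\pi^k:X^k\to(\Proj^4)^k$ is not transverse at $x$ to the small
diagonal. Equivalently, the diagonal map
$$
\delta:\C^4\to Q:=\bigoplus_{i=1}^k\C^4/\im D_i
$$
is not onto. By the implicit function theorem, it is enough to show
that $N$ does not dominate $G$.

If it does, generic smoothness gives a smooth point $(\pi,x)$ of $N$
at which $N\to G$ is a submersion. Choose $s$ with distinct
$\lambda_i$, and let $w\in\C^4$. The maps $F+t(s/s_0)w$, for small
$t$, describe an arc in $G$. It lifts to an arc in $N$ through
$(\pi,x)$, along which the points $x_i(t)$ have a common image.
Differentiating at $t=0$, we find $w'\in\C^4$ such that
$$
D_i\dot x_i(0)+\lambda_iw=w'\qquad (i=1,\dots,k).
$$
Hence $\im\delta$ is invariant under the operator on $Q$ that acts by
$\lambda_i$ on the $i$-th summand. As the $\lambda_i$ are distinct,
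$\im\delta$ is the direct sum of its projections to the summands. Each
of these projections is the whole summand, so $\delta$ is onto, a
contradiction.
\end{proof}

\begin{Proposition}\label{reduction}
For $\pi\in G_0$ the hypersurface $\pi(X)$ has degree $d$. If moreover
$\sigma$ has finite fibres on $M_2(\pi)$ and on $M_3(\pi)$, then
$\pi(X)$ is hyperbolic.
\end{Proposition}

\begin{proof}
Since $\dim M_2(\pi)\le2$, the finite morphism $\pi$ is birational
onto its image, which therefore has degree $d$.

Suppose that $f:\C\to\pi(X)$ is holomorphic and non-constant. The
Zariski closure $Z$ of $f(\C)$ is irreducible of positive dimension.
Choose a smooth dense Zariski open set $U\subseteq Z$ whose reduced
preimage in $X$ is an \'etale cover of $U$, say of degree $k\ge1$.
Adding up the $k$ points of a fibre defines a morphism
$$
\tau:U\to A,\qquad \tau(z)=\sum_{x\in\pi^{-1}(z)}x .
$$
The composite $\tau\circ f$ is a meromorphic map from $\C$ to a
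projective variety, so it extends holomorphically to $\C$. Its image
lies in the closure of $\tau(U)$, which has dimension at most $3<g$.
Since $A$ is simple, $\tau\circ f$ is constant by the Bloch--Ochiai
theorem. As $f(\C)$ is Zariski dense in $Z$, the map $\tau$ is
constant too.

For $k=1$ this is impossible, because $\tau$ is then injective. For
$k=2$ or $3$ it gives an infinite fibre of $\sigma$ on $M_k(\pi)$. For
$k\ge4$ every point of $U$ gives a point of $M_4(\pi)$ above it,
whereas $M_4(\pi)$ is finite by Lemma \ref{mather}.
\end{proof}

\section{Second part of the proof: the double surface}\label{second}

The aim of this section is to prove

\begin{Proposition}\label{double}
For general $\pi\in G$, the map $\sigma$ has finite fibres on
$M_2(\pi)$.
\end{Proposition}

We need two ingredients, both of which serve again in \S\ref{third}.
The first is a form of the geometric non-degeneracy of subvarieties of
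a simple abelian variety, due to Ran (\cite[Lemma II.12]{Ra}; see also
\cite[\S 1]{Deb}).

\begin{Lemma}\label{ran}
Let $(x,y)$ be a general point of an irreducible subvariety
$Y\subseteq X\times X$. If $u\in T_x$ and $(0,u)\in T_{(x,y)}Y$, then
$u=0$.
\end{Lemma}

\begin{proof}
Shrink $Y$ so that it is smooth and its first projection has constant
rank. The assertion is a Zariski open condition on $(x,y)$; suppose
that it fails everywhere. Let $\{x\}\times Z$ be a component of a
fibre of the first projection, and put $W:=T_x$. Then $Z\subseteq X$
is smooth, and $T_zZ\cap W\ne0$ for all $z\in Z$. After shrinking $Z$,
this intersection has constant dimension. Then
$$
\gamma(z):=T_zZ+W
$$
defines a morphism from $Z$ to a grassmannian of subspaces of $V$ of
dimension at most $3+3-1<g$.

Lift a small open piece of $Z$ to the universal cover $V$ of $A$, and
project it to $V/W$. The resulting map $q$ has constant rank, so
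locally it is a submersion onto a submanifold $S\subseteq V/W$, with
fibres of positive dimension. Since $\gamma(z)/W=T_{q(z)}S$, the map
$\gamma$ is constant on these fibres. Thus the algebraic morphism
$\gamma$ has an infinite fibre, and this fibre contains a smooth
irreducible algebraic curve $E$. All tangent lines to $E$ lie in one
proper subspace of $V$.

On the other hand, $A$ is simple, so the addition map $E^n\to A$ is
dominant for large $n$. Its differential is then onto at some point,
and the tangent lines to $E$ span $V$. This is a contradiction.
\end{proof}

\begin{sit}\label{rescaling}
The second ingredient is the observation made in the Introduction. Let
$(\pi,x)\in M_k$, and let $s$ be any linear form. In the notation of
\ref{chart}, put
$$
\pi_t:=(s_0+ts,s_1,s_2,s_3,s_4).
$$
The forms $s_1,\dots,s_4$ vanish at every $x_i$, so $(\pi_t,x)\in M_k$
for small $t\in\C$. The map $\pi_t$ is given by $F/(1+ts/s_0)$. As
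$F(x_i)=0$, its differential at $x_i$ is
\begin{equation}\label{differential}
(d\pi_t)_{x_i}=(1+t\lambda_i)^{-1}D_i .
\end{equation}
Consequently,
\begin{equation}\label{theta}
(u_i)_i\in\Theta(\pi,x)\quad\Longrightarrow\quad
\bigl((1+t\lambda_i)u_i\bigr)_i\in\Theta(\pi_t,x).
\end{equation}
\end{sit}

\begin{proof}[Proof of Proposition \ref{double}]
Consider the variety
$$
P:=\{(x_1,x_2,[u])\in X\times X\times\Proj(V) :
x_1\ne x_2,\ u\in T_{x_1}\cap T_{x_2}\}.
$$
Let $Y$ be a component of the locus of pairs with
$\dim(T_{x_1}\cap T_{x_2})=j\ge1$. By Lemma \ref{ran}, a general
tangent space to $Y$ has zero intersection with the $j$-dimensional
subspace $0\oplus(T_{x_1}\cap T_{x_2})$ of $T_{x_1}\oplus T_{x_2}$.
Hence $\dim Y\le6-j$. The fibres of $P$ over $Y$ have dimension at
most $j-1$, and so $\dim P\le5$.

Let $B\subseteq G\times P$ be the locally closed set defined by
\begin{equation}\label{bad}
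\pi(x_1)=\pi(x_2),\qquad d\pi_{x_1}(u)=-d\pi_{x_2}(u)\ne0 .
\end{equation}
Fix a point of $P$. The first condition says that two $5$-vectors,
which can be prescribed independently, are proportional. It therefore
defines a subvariety $H\subseteq G$ of pure codimension $4$. If
$\pi\in H$ also satisfies the second condition, apply \ref{rescaling}
with $\lambda_1\ne\lambda_2$. For small $t\ne0$ the map $\pi_t$ lies
in $H$ and, by \eqref{differential}, violates the second condition.
So the fibre of $B$ over our point has empty interior in $H$, and has
dimension at most $\dim G-5$. It follows that $\dim B\le\dim G$. Thus,
for general $\pi$, only finitely many points of $P$ satisfy
\eqref{bad}.

Suppose now that $\sigma$ is constant on a curve $E\subseteq M_2(\pi)$.
At a general point of $E$ the tangent line is spanned by a vector of
the form $(u,-u)$. Its image in the tangent space to $\Proj^4$ is
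non-zero, because $E\to\Proj^4$ has finite fibres. Hence $E$ yields
infinitely many solutions of \eqref{bad}, and $\pi$ is not general.
\end{proof}

\section{Third part of the proof: the triple curve}\label{third}

By Propositions \ref{reduction} and \ref{double}, the following
statement completes the proof of Theorem \ref{main}.

\begin{Proposition}\label{triple}
For general $\pi\in G$, the map $\sigma$ has finite fibres on
$M_3(\pi)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{mather}, the part $M_3^0$ of $M_3$ over $G_0$ is smooth
of pure dimension $\dim G+1$, and $\Theta(\pi,x)$ is the tangent line
at $x$ to the smooth curve $M_3(\pi)$. Let $R\subseteq M_3^0$ be the
Zariski closed set where $d\sigma$ vanishes on this line. If
$\dim R\le\dim G$, then for general $\pi$ the restriction of $\sigma$
to $M_3(\pi)$ is an immersion outside a finite set, and we are done.

Otherwise $R$ contains an irreducible component $M$ of $M_3^0$, and
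$M$ is open in $M_3$. Let $Y\subseteq X\times X$ be the closure of the
image of $M$ under $(\pi,x)\mapsto(x_1,x_2)$. Take a general point
$(\pi,x)\in M$ and a generator $(u_1,u_2,u_3)$ of $\Theta(\pi,x)$.
Then $(x_1,x_2)$ is a general point of $Y$. Moreover $D_2u_2\ne0$,
because $M_3(\pi)\to\Proj^4$ has finite fibres. In particular,
$u_2\ne0$.

Let $s$ be any linear form, and let $\pi_t$ be as in \ref{rescaling}.
For small $t$, the germ of $\{\pi_t\}\times M_3(\pi_t)$ at $(\pi_t,x)$
lies in $M$. Its tangent line is therefore killed by $d\sigma$, and
projects into $T_{(x_1,x_2)}Y$. By \eqref{theta}, this line contains
the vector $((1+t\lambda_i)u_i)_i$. Taking the coefficient of $t$, we
obtain
\begin{equation}\label{relations}
\lambda_1u_1+\lambda_2u_2+\lambda_3u_3=0,\qquad
(\lambda_1u_1,\lambda_2u_2)\in T_{(x_1,x_2)}Y .
\end{equation}

Choose first a form $s$ that vanishes at $x_3$ but not at $x_2$. The
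first relation shows that $u_2$ is a multiple of $u_1$, so
$u_2\in T_{x_1}$. Choose next a form $s$ that vanishes at $x_1$ but
not at $x_2$. The second relation gives $(0,u_2)\in T_{(x_1,x_2)}Y$.
Lemma \ref{ran} now forces $u_2=0$, a contradiction.
\end{proof}

\section{On symmetric cubes and plane quintics}\label{cubes}

It remains to check that Theorem \ref{main} covers both cases of
Theorem \ref{cz}. We begin with the special embedding used in
\cite[\S\S 3, 4]{CZ}.

\begin{sit}\label{chow}
Write $\Proj^2=\Proj(W)$, the space of lines in a $3$-dimensional
vector space $W$. For a smooth quintic $C\subseteq\Proj^2$,
multiplication in the symmetric algebra defines a morphism
$$
\phi:C(3)\to\Proj(\Sym^3W)=\Proj^9,\qquad
[w_1]+[w_2]+[w_3]\longmapsto[w_1w_2w_3].
$$
\end{sit}

\begin{Lemma}\label{embedding}
The morphism $\phi$ is an embedding, and its image has degree $125$.
\end{Lemma}

\begin{proof}
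By unique factorization, $\phi$ is injective. Given $D\in C(3)$, let
$\rho:C\to\Proj^1$ be the projection from a general point
$[w]\in\Proj^2$. It is injective and unramified on the support of $D$.
Hence the induced map
$$
\rho(3):C(3)\to\Proj^1(3)=\Proj\bigl(\Sym^3(W/\C w)\bigr)=\Proj^3
$$
is biholomorphic near $D$. But $\rho(3)$ is $\phi$ followed by a
linear projection, whose centre misses the image of $\phi$ because
$[w]\notin C$. So $\phi$ is an immersion at $D$, and the degree of its
image equals $\deg\rho(3)=5^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cz}]
The fibre of the Abel--Jacobi map $C(3)\to J(C)$ through $D$ is the
linear system $|D|$, and the kernel of its differential at $D$ has
dimension $\dim|D|$ \cite[Ch.~IV, \S 1]{ACGH}. So this map is an
embedding whenever $C$ has no $g^1_3$. Case $(i)$ now follows from
Theorem \ref{main}, with $X=C(3)$ and $A=J(C)$.

A smooth plane quintic has genus $6$, and conics cut out its complete
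canonical series. Any subscheme of length $3$ of $\Proj^2$ imposes
independent conditions on conics, so by Riemann--Roch there is no
$g^1_3$. The jacobian is simple for all smooth quintics outside a
countable union of proper subvarieties of the parameter space
\cite{CG}. Theorem \ref{main} and Lemma \ref{embedding} give case
$(ii)$.
\end{proof}

\end{document}
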